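# Optimal Verification of Markov Decision Processes from Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many simulation steps are needed to verify unbounded reachability in a Markov decision process (MDP) with unknown transition probabilities. Brázdil et al. showed that the problem has a probably approximately correct solution, given a lower bound $p$ on the positive transition probabilities. We show that for $n$ non-terminal states, $k$ actions per state, precision $\epsilon\le1/12$, error tolerance $\delta\le 1/4$ and $p\le1/3$, its worst-case complexity is $\Theta(k\,p^{-n}\epsilon^{-2}\log(1/\delta))$. The hidden constants are absolute, and end components are unrestricted. We then give an algorithm that competes, on every MDP, with the fastest sound algorithm designed for that very MDP. It loses a factor equal to the number of transitions, up to logarithms, and we prove that a linear loss is unavoidable. This second result does not need $p>0$. It also covers LTL and any other numerical property of the model.

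## 1 Introduction

Markov decision processes describe systems that combine nondeterministic and random behaviour. Most verification questions about them reduce to computing the maximal probability of reaching a target. When the system can only be simulated, this probability has to be inferred from executions. The main resource is then the number of simulation steps.

Brázdil et al. [1] proved that such inference is possible for arbitrary MDPs. Their *limited information* setting provides bounds on the number of states, the number $k$ of actions per state, and the least positive transition probability $p$. Their algorithm, based on delayed Q-learning (DQL), is probably approximately correct (PAC). Its cost is very large: an action is sampled more than $(k/p)^{2|S|}\epsilon^{-2}$ times before its bounds are updated once.

In this paper we ask for the best possible cost, in two senses.

The first is the worst case. For MDPs with $n$ non-terminal states, we show that
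$$\Theta\big(k\,p^{-n}\,\epsilon^{-2}\ln(1/\delta)\big)$$
steps are necessary and sufficient (Theorems 1 and 2). No polynomial or logarithmic factor separates the two bounds. The algorithm does not know the graph of the MDP, whereas the lower bound holds even if the graph is given. The same bounds hold for turn-based stochastic games.

The second is the cost on an individual MDP $\mathsf M$, which can be far smaller. Let $T^*(\mathsf M)$ be the number of steps needed on $\mathsf M$ by the best algorithm that is sound on all admissible MDPs. That algorithm may be designed with full knowledge of $\mathsf M$. We give a single algorithm that needs
$$\tilde O\big(|\mathsf M|\cdot T^*(\mathsf M)\big)$$
steps on every $\mathsf M$, where $|\mathsf M|$ is the number of transitions (Theorem 3). The factor $|\mathsf M|$ is necessary (Theorem 4).

Our bounds count simulation steps, not computation time. Unlike DQL, both algorithms store empirical distributions. The proofs are in the appendix.

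### 1.1 Related Work

The analysis of [1] was corrected and extended in [2]. Ashok et al. [3] gave a model-based PAC algorithm that also handles games. Palasamudram et al. [5] build on it, and their analysis bounds the probability of seeing a transition in one simulation by a quantity of order at most $(p/|A|)^{|S|}$. Kueffner et al. [4] greatly reduce the number of samples in practice. They leave informal what it means for this number to be as low as possible; Section 4 proposes a definition and meets it up to the unavoidable factor.

Without side information, PAC learning of unbounded properties is impossible [6,7]. The bound $p$ can be replaced by a mixing time, a recurrence time or an expected distance to the target [8,9,10]. One can also truncate executions after about $np^{-n}\ln(1/\epsilon)$ steps and apply an episodic learner with little or no dependence on the horizon [11,12]. This yields $p^{-n}$ times a polynomial in $n$, $k$, $1/\epsilon$ and logarithmic terms, and is the best worst-case bound we can extract from the literature. Theorem 1 removes all of the excess. We know of no earlier matching lower bound, and of no instance-optimal algorithm for unbounded properties.

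Several of our tools have precedents. Stability of reachability probabilities under *relative* perturbations goes back to Freidlin and Wentzell; see Solan [13], and Bazille et al. [14] for its use in learning Markov chains. Lemma 1 is a variant of it. For bandits, the factor $\log k$ was removed by median elimination [15], and testing a candidate with increasing effort appears in [16]. Theorem 2 combines a standard slow chain with the bandit lower-bound argument of [17,18].

Our second algorithm explores in the manner of reward-free learning [19] and all-policy model estimation [20]. Lemma 3 is a simple form of the Hellinger subadditivity used in [21]. Instance optimality has been studied for episodic regret [22] and for deterministic episodic MDPs [23].

## 2 Basics about MDPs and Learning Algorithms

### 2.1 Markov Decision Processes

An MDP is a tuple $\mathsf M=\langle S,\bar s,A,E,\Delta\rangle$ with finite sets of states $S$ and actions $A$, initial state $\bar s$, and sets $E(s)\subseteq A$ of enabled actions. Each action $a$ belongs to one state and has a successor distribution $\Delta_a$. A *transition* is a pair $(a,t)$ with $\Delta_a(t)>0$.

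As in [1], there are two distinguished absorbing states, the target $1$ and the sink $0$. They need no actions. All other states, including $\bar s$, are *ordinary* and have at least one action. Ordinary states may form arbitrary end components, including traps that the learner cannot recognise by name.

We write $v(\sigma)$ for the probability of reaching $1$ from $\bar s$ under a strategy $\sigma$, and $V(\mathsf M)=\sup_\sigma v(\sigma)$. The supremum is attained by a memoryless deterministic (MD) strategy [24]. The *size* $|\mathsf M|$ is the number of transitions leaving reachable ordinary states.

### 2.2 Learning Algorithms for MDPs

A learner with limited information knows $\bar s$, $E$, and numbers $K\ge|S|$, $k\ge\max_s|E(s)|$ and $p$, where all positive transition probabilities are at least $p$. We put $n=K-2$. Adding unreachable states if necessary, we take $S$ to be a fixed set of $K$ names, so that only $\Delta$ is unknown. We denote the resulting class of MDPs by $\mathcal C_p$. In $\mathcal C_0$, the probabilities are unconstrained.

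In one *step*, the learner plays an action enabled in the current state and observes the successor. It may *reset* to $\bar s$ at any time. Resets are free; charging for them would at most double the cost.

**Definition 1.** An *answer* is an interval of length at most $\epsilon$. It is *correct* for $\mathsf M$ if it contains $V(\mathsf M)$. An algorithm is *$(\epsilon,\delta)$-sound* on a class $\mathcal C$ if, on each $\mathsf M\in\mathcal C$, it halts with an incorrect answer with probability at most $\delta$. It is *$(\epsilon,\delta)$-PAC* if, on each $\mathsf M\in\mathcal C$, it halts with a correct answer with probability at least $1-\delta$.

Throughout, $0<\epsilon<1$ and $0<\delta\le1/4$. All constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute.

## 3 Worst-Case Complexity

In this section $0<p\le1/2$; for $p>1/2$ the MDP is deterministic. We abbreviate
$$W=p^{-n}\epsilon^{-2}\ln(1/\delta).$$

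### 3.1 The algorithm

A state at distance $d$ from $\bar s$ can be sampled in $O(p^{-d})$ steps. Only a few states can be nearly at the maximal distance $n-1$. We therefore allow those states most of the error, and estimate the cheaper states more accurately. Two further devices avoid union bounds over successors and over actions.

**Discovering and sampling states.** The algorithm grows a breadth-first tree of observed transitions. Let $X$ be its set of ordinary states, and let $d(s)$ be the depth of $s$ in the tree. The *rank* of $s$ is $j(s)=n-d(s)\ge1$. At most $j$ states have rank $j$, since the ancestors of such a state use up $n-j$ ordinary states.

For $a\in E(s)$, the procedure $\mathrm{Sample}(a)$ resets and tries to follow the tree path to $s$, restarting after each deviation. On arriving at $s$, it plays $a$ and returns the successor.

We say that discovery *succeeds* if every ordinary successor of each $s\in X$ is in the tree by the time $s$ has been processed. In that case $X$ consists of all reachable ordinary states, and no transition increases the depth by more than one.

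**Closeness of distributions.** We assign to each $s\in X$ a family of *blocks*.

- If $j(s)\ge2$, the blocks are the singletons of $X\cup\{0,1\}$.
- If $j(s)=1$, they are the nested sets $B_i=\{0,1\}\cup\{t\in X\mid d(t)<i\}$ for $0\le i\le n-1$.

A distribution $q'$ is *$\eta$-close to $q$ at $s$* if
$$\sum_{t\in B}|q'(t)-q(t)|\le\eta\,q(B)\qquad\text{for every block $B$ of $s$.}$$
For singletons this is entrywise relative error $\eta$. The nested condition is weaker and cheaper to achieve. It suffices because a state of rank 1 forces the tree to be a path.

**Lemma 1.** *Let $P,P'$ be Markov chains on $X\cup\{0,1\}$ in which $0$ and $1$ are absorbing. Suppose each row $P'_s$ is $\eta_s$-close to $P_s$ at $s$, with $\eta_s\le1/2$. If nested blocks are used, assume also that discovery succeeded and that both chains move only along edges of $\mathsf M$. Then their probabilities of reaching $1$ from $\bar s$ differ by at most $2\sum_s\eta_s$.*

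**Lemma 2.** *Let all positive entries of $q$ be at least $p$, and let $\hat q$ be the empirical distribution of $N$ independent samples from $q$. Let $0<\eta\le1$ and $\gamma=e^{-Np\eta^2/4}$. The probability that $\hat q$ is not $\eta$-close to $q$ is at most $2\gamma/p$ for singleton blocks, and at most $4\gamma$ for nested blocks.*

**Auditing a strategy.** For each rank $j$ and *level* $\ell\ge0$, put
$$\eta_{j,\ell}=\frac{2^{-\ell}\epsilon}{64j^3},\qquad f_{j,\ell}=\frac{e^{-2^\ell}\delta}{8j^3},\qquad N_{j,\ell}=\left\lceil\frac{4}{p\,\eta_{j,\ell}^2}\ln\frac{4p^{1-j}}{f_{j,\ell}}\right\rceil .$$
Let $\ell^*$ be the least $\ell\ge0$ with $e^{2^\ell}\ge k$.

For an action $a$ of a state $s$ of rank $j$, the estimate $\hat\Delta_a^\ell$ is the empirical distribution of $N_{j,\ell}$ fresh calls of $\mathrm{Sample}(a)$. It is computed when first needed and is never redrawn. Ordinary successors outside $X$, which exist only if discovery failed, are recorded as $0$. For $\ell\ge1$, the action *passes level $\ell$* if $\hat\Delta_a^\ell$ is $3\eta_{j,\ell-1}$-close to $\hat\Delta_a^{\ell-1}$ at $s$.

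> **Algorithm 1** (optimise and audit)
>
> 1. Start with $X=\{\bar s\}$ and process its states in breadth-first order. To process $s$, call $\mathrm{Sample}(a)$ $N_{j(s),0}$ times for each $a\in E(s)$, and attach all new ordinary successors to the tree.
> 2. Compute $\hat\Delta^0_a$ for all actions of $X$.
> 3. Find an optimal MD strategy $\sigma$, with value $\hat v$, in the MDP given by the level-0 estimates of the actions not yet discarded. If some state has no action left, halt with an arbitrary answer.
> 4. For $\ell=1,\dots,\ell^*$: if some of the actions $\sigma(s)$, $s\in X$, fail level $\ell$, discard them and go to line 3.
> 5. Return $[\hat v-\epsilon/2,\hat v+\epsilon/2]$ and $\sigma$.

The level-0 estimates are too rough to be accurate for all actions at once. However, an audit can fail at level $\ell$ only because of an event whose probability is doubly exponentially small in $\ell$. Its cost is only exponential in $\ell$.

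**Theorem 1.** *Algorithm 1 is $(\epsilon,\delta)$-PAC on $\mathcal C_p$. With probability at least $1-\delta$, its answer is correct and its strategy is $\epsilon$-optimal. Its expected number of steps is $O(kW)$.*

*Remark 1.* For the answer alone, the bound can be made deterministic. Run the algorithm with tolerance $1/8$, and interrupt it at eight times its expected-cost bound. Each such run succeeds with probability at least $3/4$. Take the median of the midpoints of $O(\ln(1/\delta))$ independent runs.

### 3.2 A matching lower bound

**Theorem 2.** *Let $n,k\ge1$, $0<p<1/2$ and $\epsilon\le\min\{1/12,(1-2p)/4\}$. There is a family of MDPs in $\mathcal C_p$, all with the same graph, such that every algorithm that is $(\epsilon,\delta)$-PAC on this family takes at least $kW/108$ expected steps on one of them.*

For $p\le1/3$, the condition on $\epsilon$ is just $\epsilon\le1/12$. Some restriction near $p=1/2$ is needed, because $\mathcal C_{1/2}$ is finite and its complexity stays bounded as $\epsilon\to0$.

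### 3.3 Extension to games

In a turn-based stochastic game, each ordinary state belongs to a maximiser or to a minimiser. As in [3], the learner knows the owners and chooses the actions of both players during simulation. We let line 3 compute a pair of optimal MD strategies, which exists by [25].

**Corollary 1.** *With this change, Algorithm 1 is $(\epsilon,\delta)$-PAC for the value of turn-based stochastic reachability games, with $O(kW)$ expected steps. In particular, this holds for minimal reachability probabilities in MDPs.*

## 4 Instance Optimality

We now fix an arbitrary class $\mathcal C\subseteq\mathcal C_0$, which represents the prior knowledge of the learner. The main example is $\mathcal C_p$ with $p\ge0$. One may equally prescribe the graph, as in [4], or a bound on the mixing time.

**Definition 2.** For $\mathsf M\in\mathcal C$, let $T^*(\mathsf M)$ be the least integer $T\ge1$ such that some algorithm that is $(\epsilon,1/4)$-sound on $\mathcal C$ halts on $\mathsf M$ within $T$ steps with probability at least $3/4$. If there is no such $T$, let $T^*(\mathsf M)=\infty$.

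The competing algorithm may depend on $\mathsf M$ and need not halt on any other input. By Markov's inequality, every sound algorithm needs $\Omega(T^*(\mathsf M))$ expected steps to halt on $\mathsf M$.

### 4.1 The algorithm

**Confidence sets.** Let $h^2(q,q')=1-\sum_t\sqrt{q(t)q'(t)}$ be the squared Hellinger distance. At a given moment, let $N_a$ be the number of times $a$ has been played. Let $\hat\Delta_a$ be the empirical distribution of its successors, and $b_a$ the size of the support of $\hat\Delta_a$. Define
$$\Lambda(N)=\lceil\ln(8K|A|N^3/\delta)\rceil,\qquad r_a=\min\{1,\;b_a\Lambda(N_a)/N_a\}.$$
If $N_a=0$, let $r_a=1$ and choose $\hat\Delta_a$ arbitrarily. The distributions $\hat\Delta_a$ form an MDP $\hat{\mathsf M}$, which need not lie in $\mathcal C$. The *confidence set* is
$$\mathcal U=\{\mathsf M'\in\mathcal C\mid h^2(\hat\Delta_a,\Delta'_a)\le r_a\text{ for all }a\}.$$

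**Experiments.** An *$H$-step experiment* is a deterministic rule that starts in $\bar s$, chooses actions and resets based on its observations, and takes at most $H$ steps. A randomised experiment selects such a rule using a random seed.

A step that plays $a$ has *weight* $r_a$. The experiment *overflows* if its total weight exceeds $w=1/1152$. Its *record* consists of the seed and the observations, except that the outcome of the step causing an overflow, and everything after it, is replaced by an overflow mark.

**Lemma 3.** *If $h^2(\Delta^1_a,\Delta^2_a)\le r_a$ for all $a$, then the laws of the record of any randomised experiment in $\mathsf M_1$ and in $\mathsf M_2$ have total variation distance at most $1/24$.*

The lemma gives a dichotomy. If some experiment is likely to overflow in $\hat{\mathsf M}$, it also overflows with constant probability in the true MDP. Running it then improves poorly known estimates. Otherwise, no $H$-step algorithm can tell the members of $\mathcal U$ apart, and this includes the competitor.

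> **Algorithm 2** (explore until no experiment is informative)
>
> 1. Set $H=1$.
> 2. Compute $\hat{\mathsf M}$, the weights $r_a$, and $\mathcal U$.
> 3. If $\sup_{\mathcal U}V-\inf_{\mathcal U}V\le\epsilon$, return $[\inf_{\mathcal U}V,\sup_{\mathcal U}V]$. If $\mathcal U$ is empty, return any answer.
> 4. Find an $H$-step experiment that maximises the overflow probability $\varphi$ in $\hat{\mathsf M}$.
> 5. If $\varphi<1/8$, double $H$. Otherwise run the experiment on the simulator, with the weights held fixed, and then update the counts.
> 6. Go to line 2.

**Theorem 3.** *Algorithm 2 is $(\epsilon,\delta)$-sound on $\mathcal C$. On every $\mathsf M\in\mathcal C$ with $T^*=T^*(\mathsf M)<\infty$, with probability at least $1-\delta$ it returns a correct answer within*
$$O\big(|\mathsf M|\;T^*\,\ln^2(K|A|T^*/\delta)\big)$$
*steps.*

The competitor works at the same precision $\epsilon$ and on the same class. The loss relative to it depends on $p$ and $\epsilon$ only through $\ln T^*$. In particular, we may take $p=0$. No PAC algorithm exists for all of $\mathcal C_0$ [6,7], but Algorithm 2 succeeds on each MDP on which some sound algorithm halts almost surely.

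**Theorem 4.** *Let $0\le p\le1/2$, $\epsilon\le1/4$ and $k\ge1$, and consider MDPs with one ordinary state and $k$ actions. For every algorithm that is $(\epsilon,1/4)$-sound on $\mathcal C_p$, there is $\mathsf M\in\mathcal C_p$ with $|\mathsf M|=2k-1$ on which it returns a correct answer within $|\mathsf M|\,T^*(\mathsf M)/40$ steps with probability at most $1/2$.*

*Remark 2.* Line 4 ranges over finitely many experiments. For $\mathcal C_p$ with rational $p$ and $\epsilon$, the test in line 3 is a first-order sentence over the reals and is therefore decidable. We do not claim polynomial running time. For other classes, Theorem 3 treats line 3 as an oracle.

### 4.2 A polynomial bound

For a reachable ordinary state $s$, consider the least expected number of steps needed to get to $s$ when resets are allowed. Let $D(\mathsf M)$ be one plus the maximum of this number over all such $s$.

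**Corollary 2.** *On $\mathcal C_p$ with $p>0$,*
$$T^*(\mathsf M)=O\big(D(\mathsf M)\,|A|\,n^2p^{-1}\epsilon^{-2}\ln(8|A|/p)\big).$$
*Hence Algorithm 2, without knowing $D(\mathsf M)$, needs a number of steps polynomial in $D(\mathsf M)$, $K$, $|A|$, $1/p$, $1/\epsilon$ and $\ln(1/\delta)$.*

*Example 1.* Let $p\le1/3$. Take a chain $s_1,\dots,s_n$ that advances with probability $p$ and otherwise returns to $s_1=\bar s$. From $s_n$, move to $1$ with probability $2/3$ and otherwise to $0$. For each $i>1$, add a shortcut action at $s_1$ that leads to $s_i$ or $0$ with probability $1/2$ each.

Here $D\le3$, so polynomially many steps suffice. Yet the value is $2/3$, and taking a shortcut yields at most $1/3$. Every $1/12$-optimal strategy must therefore traverse the whole chain with probability at least $1/4$, which takes $\Omega(p^{1-n})$ steps. Algorithm 2 is exponentially faster than simulating such a strategy to completion.

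### 4.3 Extension to LTL

The proof of Theorem 3 uses no property of $V$. The theorem therefore holds for every function $V:\mathcal C\to\mathbb R$, with $T^*$ defined for that function. Examples are the optimal probability of an LTL formula, the optimal mean payoff for known rewards, and the value of a turn-based game. For LTL, the loss is governed by the size of $\mathsf M$, not by that of its product with an automaton.

## 5 Conclusions

We have determined the worst-case number of simulation steps for verification with limited information, up to an absolute constant. We have also determined the price of competing with the best algorithm for each instance, up to logarithmic factors, as a function of the number of transitions.

Three questions remain open. Can the bound of Theorem 1 be achieved by a model-free algorithm? For reachability in MDPs with large branching, can $|\mathsf M|$ in Theorem 3 be replaced by $|A|$? Can the guarantee of Theorem 3 be obtained with polynomial computation per step?

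## References

1. T. Brázdil, K. Chatterjee, M. Chmelík, V. Forejt, J. Křetínský, M. Kwiatkowska, D. Parker, M. Ujma. Verification of Markov decision processes using learning algorithms. ATVA 2014. arXiv:1402.2967.
2. T. Brázdil et al. Learning algorithms for verification of Markov decision processes. TheoretiCS, 2025. arXiv:2403.09184.
3. P. Ashok, J. Křetínský, M. Weininger. PAC statistical model checking for Markov decision processes and stochastic games. CAV 2019.
4. K. Kueffner, T. Meggendorfer, M. Weininger, P. Wienhöft. Confidence sequences for online statistical model checking of Markov decision processes. arXiv:2606.25797.
5. A. Palasamudram, J. Svoboda, S. Bansal, K. Chatterjee. Reinforcement learning for reachability: guaranteeing asymptotic optimality. arXiv:2605.24740.
6. R. Alur, S. Bansal, O. Bastani, K. Jothimurugan. A framework for transforming specifications in reinforcement learning. Principles of Systems Design, 2022.
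7. C. Yang, M. Littman, M. Carbin. On the (in)tractability of reinforcement learning for LTL objectives. IJCAI 2022.
8. J. Fu, U. Topcu. Probably approximately correct MDP learning and control with temporal logic constraints. RSS 2014.
9. M. Perez, F. Somenzi, A. Trivedi. A PAC learning algorithm for LTL and omega-regular objectives in MDPs. AAAI 2024.
10. J. Svoboda, S. Bansal, K. Chatterjee. Reinforcement learning from reachability specifications: PAC guarantees with expected conditional distance. ICML 2024.
11. Z. Zhang, X. Ji, S. Du. Is reinforcement learning more difficult than bandits? COLT 2021.
12. R. Zhou, Z. Zhang, M. Fazel, S. Du. Asymptotically optimal regret for reinforcement learning without horizon dependence. arXiv:2607.19854.
13. E. Solan. Continuity of the value of competitive Markov decision processes. J. Theoret. Probab. 16, 2003.
14. H. Bazille, B. Genest, C. Jegourel, J. Sun. Global PAC bounds for learning discrete time Markov chains. CAV 2020.
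15. E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. JMLR 7, 2006.
16. S. Assadi, C. Wang. Exploration with limited memory. STOC 2020.
17. S. Mannor, J. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. JMLR 5, 2004.
18. E. Kaufmann, O. Cappé, A. Garivier. On the complexity of best-arm identification in multi-armed bandit models. JMLR 17, 2016.
19. E. Kaufmann et al. Adaptive reward-free exploration. ALT 2021.
20. F. Chen, S. Mei, Y. Bai. Unified algorithms for RL with decision-estimation coefficients. arXiv:2209.11745.
21. D. Foster, S. Kakade, J. Qian, A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487.
22. A. Wagenmaker, D. Foster. Instance-optimality in interactive decision making: toward a non-asymptotic theory. arXiv:2304.12466.
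23. A. Tirinzoni, A. Al-Marjani, E. Kaufmann. Near instance-optimal PAC reinforcement learning for deterministic MDPs. arXiv:2203.09251.
24. M. Puterman. *Markov Decision Processes.* Wiley, 1994.
25. A. Condon. The complexity of stochastic games. Inf. Comput. 96, 1992.
26. T. Cover, J. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.

## A Proof of Theorem 1: Analysis of Algorithm 1

### A.1 Proof of Lemma 1

We replace the rows one at a time. It suffices to treat two chains that differ only at a state $s$, where their rows are $q$ and $q'$. Put $\eta=\eta_s$.

Starting from $t$, let $z(t)$ be the probability of never being in $s$, and $x(t)$ the probability of reaching $1$ without being in $s$. Then $0\le x\le z$ and $x(s)=z(s)=0$. Neither function depends on the row of $s$.

We claim that $z$ is a non-negative combination of indicator functions of blocks of $s$. This is clear for singletons. If $s$ has rank 1, the tree is a path $s_0,\dots,s_{n-1}=s$. Depth increases by at most one per step, so every path from $s_i$ to $s$ visits $s_{i+1}$. Thus $z(s_0)\ge\dots\ge z(s_{n-1})=0$. Since $z$ equals $1$ on both terminal states,
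$$z=(1-z(s_0))\mathbf 1_{B_0}+\sum_{i=1}^{n-1}\big(z(s_{i-1})-z(s_i)\big)\mathbf 1_{B_i}.$$
This proves the claim, and closeness gives
$$\sum_t|q'(t)-q(t)|\,z(t)\le\eta\,(q\cdot z).\tag{1}$$

Let $y,y'$ be the probabilities of reaching $1$ from $s$ in the two chains. If $q\cdot z=0$, then $q'\cdot z=0$ by (1). Both chains then return to $s$ almost surely, so $y=y'=0$.

Otherwise $q'\cdot z\ge(1-\eta)\,q\cdot z>0$. Conditioning on a return to $s$ gives $y=(q\cdot x)/(q\cdot z)$ and $y'=(q'\cdot x)/(q'\cdot z)$. We have $q\cdot(x-yz)=0$ and $|x-yz|\le z$. Hence
$$|y'-y|=\frac{|(q'-q)\cdot(x-yz)|}{q'\cdot z}\le\frac\eta{1-\eta}\le2\eta .$$
The probabilities from $\bar s$ are $x(\bar s)+(1-z(\bar s))y$ and $x(\bar s)+(1-z(\bar s))y'$. They also differ by at most $2\eta$. ∎

### A.2 Proof of Lemma 2

Let $B$ contain exactly $r\ge1$ points of the support of $q$, so that $q(B)\ge rp$. The sum $\sum_{t\in B}|\hat q(t)-q(t)|$ is the maximum of $\sum_t\xi(t)(\hat q(t)-q(t))$ over the $2^r$ choices of signs $\xi$ on these points.

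For fixed signs, this expression is the deviation of an average of $N$ independent variables in $[-1,1]$, each of variance at most $q(B)$. By Bernstein's inequality, it exceeds $\eta q(B)$ with probability at most
$$\exp\left(-\frac{N\eta^2q(B)^2}{2q(B)+\frac43\eta q(B)}\right)\le\gamma^r .$$
So the condition fails on $B$ with probability at most $(2\gamma)^r$. On blocks disjoint from the support, it never fails.

At most $1/p$ singletons meet the support, which gives the first bound. Distinct intersections of nested blocks with the support have distinct sizes. For $\gamma\le1/4$, the failure probability is therefore at most $\sum_{r\ge1}(2\gamma)^r\le4\gamma$. For $\gamma>1/4$ the bound is trivial. ∎

### A.3 Correctness

At most $j$ states have rank $j$, and $\sum_jj^{-2}<2$. Whatever the outcome of line 1, we thus have
$$\sum_{s\in X}\eta_{j(s),\ell}\le\frac{2^{-\ell}\epsilon}{32},\qquad\sum_{s\in X}f_{j(s),\ell}\le\frac{e^{-2^\ell}\delta}4.\tag{2}$$

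**Discovery.** When a state of rank $j$ is processed, fewer than $j$ ordinary states are undiscovered. Each of them that is a successor is missed with conditional probability at most $(1-p)^{N_{j,0}}\le f_{j,0}^2\le f_{j,0}/j$. At most $j$ states of rank $j$ are ever processed. So discovery fails with probability at most $\sum_jjf_{j,0}\le\delta/4$.

**Accuracy.** Condition on the outcome of line 1. Each estimate uses its own batch of independent samples, so we may regard all batches as drawn in advance. Let $q_a$ be the law of a recorded sample of $a$. Its positive entries are at least $p$, and $q_a=\Delta_a$ if discovery succeeded.

Call an action $a$ of a state of rank $j$ *accurate at level $\ell$* if $\hat\Delta^\ell_a$ is $\eta_{j,\ell}$-close to $q_a$. Both bounds of Lemma 2 are at most $4p^{1-j}\gamma$ for the respective ranks. Hence $a$ is inaccurate at level $\ell$ with probability at most $f_{j,\ell}$.

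*Claim.* An action that is accurate at levels $\ell-1$ and $\ell$ passes level $\ell$.

Indeed, put $\eta=\eta_{j,\ell-1}$. For every block $B$, we have $\hat\Delta_a^{\ell-1}(B)\ge(1-\eta)q_a(B)\ge q_a(B)/2$. Therefore
$$\sum_{t\in B}|\hat\Delta^\ell_a(t)-\hat\Delta^{\ell-1}_a(t)|\le\tfrac32\eta\,q_a(B)\le3\eta\,\hat\Delta_a^{\ell-1}(B).$$

**The good event.** Fix an optimal MD strategy $\sigma^*$ of $\mathsf M$. Consider the following events.

- (G1) Discovery succeeds.
- (G2) All actions $\sigma^*(s)$, $s\in X$, are accurate at all levels $\ell\le\ell^*$.
- (G3) All actions of $X$ are accurate at level $\ell^*$.

By (2), the event (G2) fails with probability at most $\frac\delta4\sum_\ell e^{-2^\ell}\le\delta/4$. The event (G3) fails with probability at most $ke^{-2^{\ell^*}}\delta/4\le\delta/4$. So all three hold with probability at least $1-\delta$, and we assume them from now on.

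Call an action *consistent* if it passes all levels $1,\dots,\ell^*$. By the claim, the actions of $\sigma^*$ are consistent. They are never discarded, so no state runs out of actions. Each return to line 3 discards an action. The algorithm therefore reaches line 5, with a strategy $\sigma$ whose actions are consistent.

For an MD strategy $\tau$, let $v_\ell(\tau)$ be its value under the level-$\ell$ estimates. Suppose that all actions of $\tau$ are consistent. Lemma 1 and (2) give $|v_\ell(\tau)-v_{\ell-1}(\tau)|\le6\cdot2^{-(\ell-1)}\epsilon/32$. Together with (G3), they also give $|v_{\ell^*}(\tau)-v(\tau)|\le2\epsilon/32$. Summing over the levels,
$$|v_0(\tau)-v(\tau)|\le7\epsilon/16.\tag{3}$$
Apply (3) to $\sigma^*$ and to $\sigma$. Since $\sigma$ is optimal for $v_0$ among the remaining actions,
$$V(\mathsf M)-\tfrac7{16}\epsilon\le v_0(\sigma^*)\le\hat v=v_0(\sigma)\le v(\sigma)+\tfrac7{16}\epsilon\le V(\mathsf M)+\tfrac7{16}\epsilon .$$
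So the answer is correct and $\sigma$ is $\epsilon$-optimal.

### A.4 Number of steps

This part does not assume the good event. Every tree edge has probability at least $p$. The expected number $e_d$ of steps needed to arrive at a tree state of depth $d$ thus satisfies $e_0=0$ and $e_{d+1}\le(e_d+1)/p$.

Given the past, a call of Sample at rank $j$ therefore takes at most $\sum_{i=0}^{n-j}p^{-i}\le2p^{j-n}$ expected steps. We *charge* this amount for the call. It suffices to bound the expected total charge.

Using $1+y\le2e^{y/2}$ with $y=(j-1)\ln(1/p)$, we obtain
$$N_{j,\ell}=O\big(8^\ell j^7\,p^{-1-(j-1)/2}\,\epsilon^{-2}\ln(1/\delta)\big).$$
Since $p\le1/2$, the charge for estimating one action in every state at level $\ell$ is at most
$$\sum_{j=1}^n2j\,p^{j-n}N_{j,\ell}=O\Big(8^\ell W\sum_{j\ge1}j^8p^{(j-1)/2}\Big)=O(8^\ell W).\tag{4}$$
In particular, lines 1 and 2 are charged $O(kW)$.

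By (4), an audit that fails at level $\ell$ is charged $O(8^\ell W)$. By the claim, it discards an action that is inaccurate at level $\ell-1$ or $\ell$. Each action is discarded at most once. By (2), the expected number of such actions is at most $ke^{-2^{\ell-1}}$. All failed audits together thus have expected charge
$$O\Big(kW\sum_{\ell\ge1}8^\ell e^{-2^{\ell-1}}\Big)=O(kW).$$
At most one audit succeeds. It is charged $O(8^{\ell^*}W)$, and $8^{\ell^*}\le\max\{1,(2\ln k)^3\}=O(k)$. ∎

### A.5 Proof of Corollary 1

Let $\sigma=(\sigma_+,\sigma_-)$ be the returned pair, and let $\sigma^*=(\sigma^*_+,\sigma^*_-)$ be a fixed optimal pair of the true game, whose value is $V$. The cost analysis and the proof of (3) are unchanged. On the good event, the actions of both pairs are consistent and have not been discarded. Hence
$$\hat v\le v_0(\sigma_+,\sigma^*_-)\le v(\sigma_+,\sigma^*_-)+\tfrac7{16}\epsilon\le V+\tfrac7{16}\epsilon .$$
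The pair $(\sigma^*_+,\sigma_-)$ gives $\hat v\ge V-\frac7{16}\epsilon$ in the same way. ∎

## B Proof of Theorem 2: The Worst-Case Lower Bound

The ordinary states are $s_1=\bar s,\dots,s_n$. For $i<n$, the only action of $s_i$ leads to $s_{i+1}$ with probability $p$, and otherwise to $s_1$. Let $c=3p$ if $p\le1/4$, and $c=1$ otherwise. In both cases $c\le4p$.

The state $s_n$ has $k$ actions. Action $a$ leads to $1$, $0$ and $s_1$ with probabilities $c\theta_a$, $c(1-\theta_a)$ and $1-c$, respectively. The value is $\max_a\theta_a$. In $\mathsf M_0$, all $\theta_a$ equal $1/2$. The MDP $\mathsf M_a$ differs from $\mathsf M_0$ only in having $\theta_a=1/2+2\epsilon$. By the conditions on $\epsilon$, all these MDPs lie in $\mathcal C_p$ and have the same graph.

The Kullback–Leibler divergence of the law of one play of $a$ in $\mathsf M_0$ from its law in $\mathsf M_a$ is
$$\kappa=-\tfrac c2\ln(1-16\epsilon^2)\le9c\epsilon^2\le36p\epsilon^2 .$$
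Let $G$ be the event that the algorithm halts with an answer containing $1/2$. Such an answer is incorrect for $\mathsf M_a$. Hence $\Pr_0(G)\ge1-\delta$ and $\Pr_a(G)\le\delta$.

Let $N_a$ be the total number of plays of $a$. By the chain rule, the divergence between the laws of the first $t$ steps is at most $\kappa\,\mathbb E_0[N_a]$. Apply the data-processing inequality to the event that $G$ has occurred within $t$ steps, and let $t\to\infty$. Since $\delta\le1/4$, this gives
$$\kappa\,\mathbb E_0[N_a]\ge(1-2\delta)\ln\frac{1-\delta}\delta\ge\frac13\ln\frac1\delta .$$

Let $T_i$ be the number of steps taken from $s_i$. Every step from $s_{i+1}$ directly follows a successful step from $s_i$, so $\mathbb E_0[T_{i+1}]\le p\,\mathbb E_0[T_i]$. Consequently
$$\mathbb E_0[T_1]\ge p^{1-n}\sum_{a\in E(s_n)}\mathbb E_0[N_a]\ge\frac{k\,p^{-n}\ln(1/\delta)}{108\,\epsilon^2}.\qquad∎$$

## C Proof of Theorem 3: Analysis of Algorithm 2

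### C.1 Proof of Lemma 3

Fix the seed and view the experiment as a finite decision tree, cut off at overflows. At a node, let $u\in[0,w]$ be $w$ minus the weight spent so far. Let $\mu_1,\mu_2$ be the laws of the remaining record in the two MDPs. We show by backward induction that their affinity $\sum\sqrt{\mu_1\mu_2}$ is at least $1-u$.

If the experiment stops, or its next action causes an overflow, the affinity is $1$. Otherwise it plays some $a$ with $r_a\le u$, and by induction the affinity is at least
$$\sum_t\sqrt{\Delta^1_a(t)\Delta^2_a(t)}\;(1-u+r_a)\ge(1-r_a)(1-u+r_a)\ge1-u .$$
Two laws with affinity $\rho$ have total variation distance at most $\sqrt{1-\rho^2}$. At the root, this is at most $\sqrt{2w}=1/24$. Averaging over the seed proves the lemma. ∎

### C.2 Soundness

**Lemma 4.** *With probability at least $1-\delta/2$, the true MDP belongs to $\mathcal U$ at all times.*

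*Proof.* Regard the successive outcomes of each action as an independent sequence drawn in advance. Fix $a$ and $N\ge1$. The empirical distribution of the first $N$ outcomes equals a given $q$ with probability at most $e^{-N\,\mathrm{KL}(q\|\Delta_a)}$ [26, Theorem 11.1.4]. This is at most $e^{-Nh^2(q,\Delta_a)}$, since $\mathrm{KL}\ge h^2$.

There are at most $(KN)^b$ possible empirical distributions with $b$ support points. So the confidence inequality for $a$ fails at count $N$ with probability at most
$$\sum_{b\ge1}(KN)^be^{-b\Lambda(N)}\le\sum_{b\ge1}\Big(\frac\delta{8|A|N^2}\Big)^b\le\frac\delta{7|A|N^2}.$$
The sum over all $a$ and $N$ is less than $\delta/2$. ∎

Whenever $\mathsf M\in\mathcal U$, an answer returned in line 3 is correct. Hence Algorithm 2 is sound.

### C.3 The experiments stay short

**Lemma 5.** *Suppose that $\mathsf M\in\mathcal U$, that $H\ge T^*(\mathsf M)$, and that every $H$-step experiment overflows in $\hat{\mathsf M}$ with probability less than $1/8$. Then the test in line 3 succeeds.*

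*Proof.* Take the competitor from Definition 2 and cut it off after $H$ steps. This is a randomised $H$-step experiment, so it overflows in $\hat{\mathsf M}$ with probability less than $1/8$. Let $G$ be the event that it halts with an answer and without overflowing. The record determines whether $G$ occurs and, if so, the answer.

In $\mathsf M$, the event "$G$ or overflow" has probability at least $3/4$. By Lemma 3,
$$\Pr\nolimits_{\hat{\mathsf M}}(G)>\frac34-\frac1{24}-\frac18=\frac7{12}.$$

Now let $\mathsf M'\in\mathcal U$. The competitor is sound on $\mathsf M'$. So the event "$G$, with an answer not containing $V(\mathsf M')$" has probability at most $1/4$ in $\mathsf M'$. By Lemma 3, it has probability at most $7/24$ in $\hat{\mathsf M}$.

For any two members of $\mathcal U$, the two corresponding events have total probability at most $7/12$ in $\hat{\mathsf M}$. They therefore do not cover $G$. Some answer contains both values, and so the values differ by at most $\epsilon$. ∎

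On the event of Lemma 4, $H$ is thus doubled only while $H<T^*$. In particular, $H<2T^*$ throughout.

### C.4 The number of experiments

Fix a positive integer $R$ and put $\lambda=\Lambda(2T^*R)$. We call an execution of an experiment in line 5 a *run*.

**Few runs overflow.** Assume the event of Lemma 4. During the first $R$ runs, all counts are at most $2T^*R$. Let $\beta_a=|\mathrm{supp}\,\Delta_a|\ge\max\{1,b_a\}$. Then $r_a\le\beta_a\lambda/\max\{1,N_a\}$.

Consider an overflowing run that starts with counts $N_a$ and plays each $a$ exactly $m_a$ times. We have $\sum_am_ar_a>w$ and $w<1$. Therefore
$$w<\sum_a\min\{1,m_ar_a\}\le\lambda\sum_a\beta_a\min\Big\{1,\frac{m_a}{\max\{1,N_a\}}\Big\}\le3\lambda\sum_a\beta_a\ln\frac{1+N_a+m_a}{1+N_a}.$$
The last step uses $1+N_a\le2\max\{1,N_a\}$ and $\min\{1,y\}\le3\ln(1+y/2)$.

So each overflowing run increases the potential $\sum_a\beta_a\ln(1+N_a)$ by at least $w/(3\lambda)$. The potential starts at zero and never decreases. Only reachable actions are played, so it is at most $|\mathsf M|\ln(1+2T^*R)\le|\mathsf M|\lambda$. Hence at most $3456\,|\mathsf M|\lambda^2$ of the first $R$ runs overflow.

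**Many runs overflow.** By Lemma 3, a run that starts with $\mathsf M\in\mathcal U$ overflows with conditional probability at least $1/8-1/24=1/12$.

Let $Y_i=0$ if the $i$-th run takes place, starts with $\mathsf M\in\mathcal U$, and does not overflow. Let $Y_i=1$ otherwise. Given its predecessors, each $Y_i$ has expectation at least $1/12$. By the Azuma–Hoeffding inequality, $\sum_{i\le R}Y_i>R/24$ except with probability $e^{-R/288}$.

**Conclusion.** Let $Z=K|A|T^*/\delta$ and $R=\lceil C|\mathsf M|\ln^2Z\rceil$. Since $|\mathsf M|\le K|A|\le Z$, we have $\lambda=O(\ln Z+\ln C)$. A sufficiently large absolute constant $C$ thus ensures that
$$R/24>3456\,|\mathsf M|\lambda^2\qquad\text{and}\qquad e^{-R/288}\le\delta/2 .$$
With probability at least $1-\delta$, the event of Lemma 4 holds and $\sum_{i\le R}Y_i>R/24$. If $R$ runs took place on this event, more than $R/24$ of them would overflow, which is impossible. So there are fewer than $R$ runs, and $H$ is doubled only finitely often. The algorithm therefore halts, with a correct answer, after fewer than $2T^*R$ steps. ∎

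## D Proofs of Theorem 4 and Corollary 2: Bounds on $T^*$

### D.1 Proof of Theorem 4

Let $\gamma=\max\{p,2\epsilon\}\le1/2$. In $\mathsf M_0$, each of the $k$ actions leads to $0$ with probability $\gamma$, and otherwise to $1$. For $1\le i\le k$, the MDP $\mathsf M_i$ is the same except that action $i$ always leads to $1$. Thus $|\mathsf M_i|=2k-1$, $V(\mathsf M_i)=1$ and $V(\mathsf M_0)\le1-2\epsilon$.

Consider the competitor that plays action $i$ exactly $\lceil4/\gamma\rceil$ times. It answers $[1-\epsilon,1]$ if all plays reach $1$, and otherwise never halts. If this answer is incorrect for some MDP in $\mathcal C_p$, then action $i$ misses $1$ there with probability at least $\max\{p,\epsilon\}\ge\gamma/2$. The answer is then given with probability at most $e^{-2}<1/4$. So the competitor is sound, and $T^*(\mathsf M_i)\le5/\gamma$.

Now take any $(\epsilon,1/4)$-sound algorithm, and let $t=\lfloor k/(4\gamma)\rfloor$. On $\mathsf M_0$, some action $i$ is played at most $t/k$ times in expectation during the first $t$ steps. Couple the executions on $\mathsf M_0$ and $\mathsf M_i$ so that they agree until action $i$ leads to $0$ in $\mathsf M_0$. They separate within $t$ steps with probability at most $\gamma t/k\le1/4$.

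An answer that is correct for $\mathsf M_i$ is incorrect for $\mathsf M_0$. On $\mathsf M_i$, a correct answer is therefore given within $t$ steps with probability at most $1/4+1/4$. Finally, $k/(4\gamma)\ge|\mathsf M_i|\,T^*(\mathsf M_i)/40$. ∎

### D.2 Proof of Corollary 2

Let $X$ be the set of reachable ordinary states of $\mathsf M$. Put $\eta=\epsilon/(4n)$ and $N=\lceil4p^{-1}\eta^{-2}\ln(8|A|/p)\rceil$.

The competitor knows $X$ and the fastest way to reach each of its states in $\mathsf M$. Using these, it draws $N$ samples of every action of $X$. If a sample lies outside $X\cup\{0,1\}$, it never halts. Otherwise it returns the interval of length $\epsilon$ centred at the value of the empirical MDP.

Run the competitor on any $\mathsf M'\in\mathcal C_p$, regarding the samples as drawn in advance. By Lemma 2 with singleton blocks, with probability at least $3/4$ all estimates have entrywise relative error at most $\eta$. They then have the true supports. So if the competitor answers, no transition of $\mathsf M'$ leaves $X\cup\{0,1\}$. Lemma 1, applied to every MD strategy, bounds the error in the value by $2n\eta=\epsilon/2$. Hence the competitor is sound.

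On $\mathsf M$, it halts after at most $|A|\,N\,D(\mathsf M)$ expected steps. Markov's inequality gives $T^*(\mathsf M)\le\lceil4|A|\,N\,D(\mathsf M)\rceil$. The second statement follows from Theorem 3. ∎
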